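# A short proof of an $n/w^{O(t)}$ redundancy bound for range minimum queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a cell-probe data structure for range minimum queries with $2n-1.5\log n+r$ bits, word size $w=\Omega(\log n)$ and query time $t$. Liu proved that $r\ge n/w^{O(t\log^2t)}$. We give a short, self-contained proof of the stronger bound $r\ge n/w^{O(t)}$. For $w=\Theta(\log n)$ and $t\le(\log n)^{1-\varepsilon}$, this matches the known upper bound up to the constant in the exponent. The main idea is to replace the memory, once and for all, by a uniformly random one. Adaptive probes then cause no difficulty.

## 1. Introduction

Given an array $A[1..n]$ of distinct integers, the query $\mathrm{RMQ}(i,j)$ asks for the position of the minimum of $A[i..j]$. A cell-probe data structure represents $A$ by a memory of $w$-bit cells. Each query is answered by a decision tree that adaptively reads at most $t$ cells.

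Logarithms are to base 2. The number of possible answer tables is the Catalan number $C_n=\frac1{n+1}\binom{2n}n$, so $\log C_n=2n-1.5\log n+O(1)$ bits are necessary.

**Previous results.** For $w=\Theta(\log n)$, query time $O(t)$ is possible with
$$2n+n\Big/\Big(\frac{\log n}{t}\Big)^{\Omega(t)}+\tilde O(n^{3/4})$$
bits. This follows from work of Pătraşcu [7], Fischer and Heun [2], and Navarro and Sadakane [6]; see [5] for this form.

Liu and Yu [5] proved the first lower bound on the redundancy, $n/w^{O(t^2\log^2t)}$. Liu [4] refined their argument to get $n/w^{O(t\log^2t)}$. To our knowledge this is the best previous bound, and [4] contains its only previous proof.

**New results.**

**Theorem 1.** Let $n,t,w\ge1$ and $R\ge0$. If RMQ on $n$ distinct integers has a data structure with at most $2n+R$ bits, word size $w$ and query time $t$, then
$$R+w+2\log(2n)\;>\;\frac{n}{\big(2^{15}(t+1)^3w\big)^{12(t+1)}}.$$

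**Corollary 2.** Let $w=\Omega(\log n)$. Every RMQ data structure with $2n-1.5\log n+r$ bits and query time $t$ satisfies $r\ge n/w^{O(t)}$.

In the corollary we take $r\ge1$, as is implicit in [4]. Theorem 1 needs no such convention. The corollary contains the main theorem of [4] and removes the factor $\log^2t$ from its exponent. For constant redundancy and $w=\Theta(\log n)$, it gives $t=\Omega(\log n/\log\log n)$ in place of $\Omega(\log n/(\log\log n)^3)$.

**Outline.** We store a random-walk-like array. Let $S$ be the set of prefix minima in a block of length $B$. It has about $\sqrt B$ points.

- Section 2 shows that $S$ is covered by a few short intervals, but that no small set specified by little information contains much of $S$.
- Section 3 deduces that depth-$t$ decision trees cannot generate $S$ from a uniformly random memory. We compute $t+1$ successively finer covers of $S$. The query at some point of $S$ must read a new cell for each of them.
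- Section 4 shows that a data structure with small redundancy would provide such decision trees.

**Comparison with the previous proof.** The proof in [4] reduces from an auxiliary predecessor problem under a Catalan-convolution distribution. It relies on five technical lemmas of [5] about that distribution (Lemmas 5, 6, 7, 15 and 17). It then uses a compression argument for each probe, telescopes entropies along a chain of certificate sets, converts interval counts into query counts, and recurses on published bits.

We need none of these steps and use no result of [4] or [5]. Our distribution has independent steps, and Lemmas 3 and 4 are all the analysis it requires. Adaptivity is handled by the one-line inequality (4).

**Credit.** Running sets of queries at geometrically finer scales is the method of Pătraşcu and Viola [8]. Liu and Yu [5] identified the prefix minima as the hard queries and studied the intervals they occupy. Proving data structure lower bounds through sampling is due to Viola [10, 11]. The cell-fixing step in Section 4 is Unruh's presampling [9], in the form developed by Göös et al. [3] and Coretti et al. [1]. We prove the version we need.

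**Notation and standard tools.** Write $[B]=\{1,\dots,B\}$. A *partial assignment* $\rho$ specifies the contents of $|\rho|$ cells, and $M\supseteq\rho$ means that the memory $M$ agrees with it.

The *transcript* of a deterministic procedure is the partial assignment formed by the cells it reads. A possible transcript $\sigma$ occurs exactly when $M\supseteq\sigma$, and it determines the whole run.

We write $\mathrm{TV}$ for total variation distance and $\mathrm{KL}$ for relative entropy in bits. Besides Jensen's inequality, we use these textbook facts.

- Two distributions can be coupled so that they differ with probability $\mathrm{TV}$.
- $\mathrm{TV}\le\sqrt{\mathrm{KL}}$, by Pinsker's inequality.
- If $\mu$ is a product measure, then $\mathrm{KL}(\nu\|\mu)$ is at least the sum of the relative entropies of the marginals on disjoint blocks of coordinates.
- $\frac1{2\sqrt d}\le4^{-d}\binom{2d}d\le\frac1{\sqrt{2d}}$ for $d\ge1$.

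Throughout,
$$k=t+1,\qquad b=2^{15}k^3w,\qquad B=b^{2k}.$$

## 2. Records of a random walk

Let $Z_0=0,Z_1,Z_2,\dots$ be the random walk whose independent steps equal $i-1$ with probability $2^{-i-1}$, for $i=0,1,2,\dots$. Call $x\ge0$ a *record* if $Z_x<Z_y$ for all $0\le y<x$.

Let $S$ be the set of records in $[B]$. Let $\mathrm{pred}(x)$ be the last record in $\{0,\dots,x\}$. Equivalently, $\mathrm{pred}(x)$ is the leftmost position of the minimum of $Z_0,\dots,Z_x$.

Let $p_d$ be the probability that $d$ is a record. The process starts afresh at every record: given the walk up to a record $y$, the time $y+d$ is a record with probability $p_d$.

We first compute $p_d$. Fix $0<z<1$ and let $G=\mathbb E z^\tau$, where $\tau$ is the hitting time of $-1$ and $z^\infty=0$. The walk descends at most one level per step. So the $i$-th record after $0$ is the hitting time of $-i$, and its generating function is $G^i$. Conditioning on the first step gives
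$$G=z\sum_{i\ge0}2^{-i-1}G^i=\frac z{2-G}.$$
As $G<1$, this means $1-G=\sqrt{1-z}$. Hence
$$\sum_{d\ge0}p_dz^d=\sum_{i\ge0}G^i=\frac1{\sqrt{1-z}},\qquad\text{that is,}\qquad p_d=4^{-d}\binom{2d}d. \tag{1}$$
In particular $p_d$ is decreasing, and
$$\mathbb E|S|\ge Bp_B\ge\sqrt B/2. \tag{2}$$

**Lemma 3.** Cut $[B]$ into $q$ intervals of equal length. The expected number of them that meet $S$ is at most $3\sqrt q$.

*Proof.* Let $L=B/q$. Given that the $i$-th interval meets $S$ and that its first record is $y$, its right endpoint $iL$ is a record with probability $p_{iL-y}\ge p_L$. So this interval meets $S$ with probability at most $p_{iL}/p_L\le\sqrt{2/i}$. Finally, $\sum_{i\le q}\sqrt{2/i}\le3\sqrt q$. ∎

**Lemma 4.** Let $U\subseteq[B]$ be a fixed set and let $0<\theta\le1/4$. For every event $\mathcal E$ of positive probability, on any probability space carrying the walk,
$$\mathbb E\big[\,|S\cap U|\;\big|\;\mathcal E\,\big]\le8\theta|U|+\frac1\theta\log\frac2{\Pr[\mathcal E]}.$$

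*Proof.* Expand the product $\prod_{x\in U}(1+\theta\mathbf 1_{x\in S})$. With $x_0=0$, this gives
$$\mathbb E(1+\theta)^{|S\cap U|}=\sum_{\ell\ge0}\theta^\ell\sum_{\substack{x_1<\dots<x_\ell\\ \text{in }U}}\ \prod_{i=1}^\ell p_{x_i-x_{i-1}}.$$
Replace each of $x_1,\dots,x_\ell$ by its rank in $U$. No gap grows, so no product decreases. The new gaps $d_1,\dots,d_\ell$ determine the tuple and sum to at most $|U|$. Therefore, with $z=1-4\theta^2$, equation (1) gives
$$\mathbb E(1+\theta)^{|S\cap U|}\le\sum_{\ell\ge0}\theta^\ell\sum_{d_1+\dots+d_\ell\le|U|}\ \prod_{i=1}^\ell p_{d_i}\le z^{-|U|}\sum_{\ell\ge0}\Big(\frac\theta{\sqrt{1-z}}\Big)^\ell=2z^{-|U|}.$$
Conditioning on $\mathcal E$ multiplies this expectation by at most $1/\Pr[\mathcal E]$. By Jensen's inequality,
$$\log(1+\theta)\cdot\mathbb E\big[\,|S\cap U|\;\big|\;\mathcal E\,\big]\le|U|\log\frac1z+\log\frac2{\Pr[\mathcal E]}.$$
Now use $\log(1+\theta)\ge\theta$ and $\log(1/z)\le8\theta^2$. ∎

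## 3. A uniform memory cannot generate the records

**Proposition 5.** Let $M$ consist of independent uniform $w$-bit cells. For $x\in[B]$, let $g_x$ be a decision tree of depth at most $t$ with outputs in $\{0,\dots,x\}$. Then the vectors $(g_x(M))_{x\in[B]}$ and $(\mathrm{pred}(x))_{x\in[B]}$ have total variation distance greater than $1/B$.

*Proof.* Suppose not. Couple the two vectors optimally, then sample $M$ and the walk conditioned on them. The event $F$ that the vectors differ has probability at most $1/B$. Outside $F$, we have $g_x(M)=x$ exactly when $x\in S$.

**Step 1: cover $S$ at $k$ scales.** We run phases $j=1,\dots,k$ on $M$. Phase $j$ cuts $[B]$ into $b^{2j}$ equal intervals, sets $x=B$, and repeats the following while $x>0$:

> Evaluate $y=g_x(M)$. If $y=0$, stop. Otherwise mark the interval containing $y$, and move $x$ to the position just left of that interval.

Let $W_j$ be the union of the intervals marked in phase $j$. Let $\rho_j$ be the transcript of phases $1,\dots,j$, with $\rho_0$ empty.

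Outside $F$, the marked intervals are exactly those that meet $S$, so $S\subseteq W_j$. By Lemma 3, phase $j$ marks at most $3b^j+B\Pr[F]\le4b^j$ intervals in expectation. Every evaluation, except possibly the last, marks a new interval. So phase $j$ makes at most $5tb^j$ probes in expectation. Consequently
$$\mathbb E|W_j|\le4B/b^j,\qquad\mathbb E|\rho_{j-1}|\le10tb^{j-1}. \tag{3}$$

**Step 2: few queries avoid the new cells of a phase.** Let $\Delta_j$ be the set of cells read in phase $j$ and in no earlier phase. Let $Y_j$ be the number of $x\in W_j$ such that $g_x$ outputs $x$ without reading a cell of $\Delta_j$.

Fix a possible value $\sigma$ of $\rho_j$. It determines values $\rho,\Delta,W$ of $\rho_{j-1},\Delta_j,W_j$, which we now treat as constants. The event "$g_x$ outputs $x$ without reading $\Delta$" depends only on the cells outside $\Delta$. The assignments $\sigma$ and $\rho$ differ only on $\Delta$, and the cells are independent. So this event has the same probability given $M\supseteq\sigma$ as given $M\supseteq\rho$. Hence
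$$\Pr\big[g_x\text{ outputs }x\text{ without reading }\Delta\;\big|\;M\supseteq\sigma\big]\le\Pr\big[g_x(M)=x\;\big|\;M\supseteq\rho\big]. \tag{4}$$
Sum (4) over $x\in W$. Then apply Lemma 4 to the fixed set $W$ and the event $M\supseteq\rho$, whose probability is $2^{-w|\rho|}$. For $0<\theta\le1/4$ we get
$$
\begin{aligned}
\mathbb E[Y_j\mid\rho_j=\sigma]&\le\mathbb E\big[\,|S\cap W|\;\big|\;M\supseteq\rho\,\big]+B\Pr[F\mid M\supseteq\rho]\\
&\le8\theta|W|+\frac{w|\rho|+1}\theta+B\Pr[F\mid\rho_{j-1}=\rho].
\end{aligned}
$$
Take $\theta=b^j/(2^8k\sqrt B)$, which is at most $1/4$ because $b^j\le\sqrt B$. Average over $\sigma$, and use (3) and $b=2^{15}k^3w$:
$$\mathbb EY_j\le\frac{32\,\theta B}{b^j}+\frac{16kwb^{j-1}}\theta+1=\frac{\sqrt B}{8k}+\frac{\sqrt B}{8k}+1. \tag{5}$$

**Step 3: pigeonhole.** The $k=t+1$ sets $\Delta_1,\dots,\Delta_k$ are disjoint, and $g_x$ reads at most $t$ cells. So each $g_x$ avoids one of these sets. Outside $F$, every $x\in S$ is therefore counted by some $Y_j$. By (5),
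$$\mathbb E|S|\le B\Pr[F]+\sum_{j=1}^k\mathbb EY_j\le\frac{\sqrt B}4+k+1<\frac{\sqrt B}2.$$
This contradicts (2). ∎

## 4. From a data structure to a uniform memory

*Proof of Theorem 1.* Pad the memory to $s=\lceil(2n+R)/w\rceil$ cells, and put $D=sw-\log C_n$. Since $4^n/(4n^2)\le C_n\le4^n/2$, we have
$$1\le D\le R+w+2\log(2n).$$
So it suffices to show that $D>n/B^6$. We assume $n\ge B^6D$ and construct trees that contradict Proposition 5.

**Step 1: the inputs.** Consider the sequences $h=(h_1,\dots,h_n)$ of nonnegative integers with $h_n=0$ and $h_{i+1}\ge h_i-1$ for all $i<n$. Read backwards, these are exactly the lists of starting heights of the up-steps of Dyck paths of length $2n$. So there are $C_n$ of them.

Let $M_h$ be the memory that represents the array $A[i]=nh_i+i$. The entries of this array are distinct, and $\mathrm{RMQ}(i,j)$ is the leftmost position of the minimum of $h_i,\dots,h_j$.

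As $j$ runs from $i$ to $n$, this minimum takes the values $h_i,h_i-1,\dots,0$. So $\mathrm{RMQ}(i,j)$ takes exactly $h_i+1$ values, and thus $M_h$ determines $h$. For uniformly random $h$ and any partial assignment $\rho$, it follows that
$$\Pr[M_h\supseteq\rho]\le2^{w(s-|\rho|)}/C_n=2^{D-w|\rho|}. \tag{6}$$

**Step 2: fix a few cells.** Put $\delta=1/(2tB^2)$, and choose $\rho$ to maximize
$$\Pr[M_h\supseteq\rho]\cdot2^{(w-\delta)|\rho|}.$$
The empty assignment shows that the maximum is at least $1$. By (6), this forces $|\rho|\le D/\delta$. It then also gives
$$\Pr[M_h\supseteq\rho]\ge2^{-wD/\delta}. \tag{7}$$
From now on, condition $h$ on $M_h\supseteq\rho$. By maximality, every partial assignment $\sigma$ to cells outside $\rho$ now satisfies
$$\Pr[M_h\supseteq\sigma]\le2^{-(w-\delta)|\sigma|}. \tag{8}$$

**Step 3: some block looks like the walk.** Let $\nu$ be the law of the increments $(h_{i+1}-h_i)_{i<n}$. These determine $h$, because $h_n=0$. Let $\mu$ be the law of $n-1$ independent steps of the walk from Section 2.

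Under $\mu$, the increment sequence of any given $h$ has probability
$$\prod_{i<n}2^{-(h_{i+1}-h_i)-2}=2^{h_1-2(n-1)}\ge4^{-n}.$$
Under $\nu$, by (7) and $sw\ge2n$, it has probability at most
$$2^{wD/\delta}/C_n\le2^{wD/\delta+D}\,4^{-n}.$$
Hence $\mathrm{KL}(\nu\|\mu)\le wD/\delta+D\le4twB^2D$.

The number of disjoint blocks of $B$ consecutive increments is
$$\lfloor(n-1)/B\rfloor\ge B^5D-1\ge16twB^4D.$$
So on some block, say the increments of $h_a,\dots,h_{a+B}$, the relative entropy is at most $1/(4B^2)$. By Pinsker's inequality, these increments are within distance $1/(2B)$ of $B$ steps of the walk.

For $x\in[B]$, let $g_x$ be the decision tree for $\mathrm{RMQ}(a,a+x)$, with the cells of $\rho$ hard-wired and with $a$ subtracted from the output. Replace any output outside $\{0,\dots,x\}$ by $0$; such an output never occurs on $M_h$. Then $g_x(M_h)$ is $\mathrm{pred}(x)$ for the path $(h_{a+y}-h_a)_{0\le y\le B}$. Therefore
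$$\mathrm{TV}\big((g_x(M_h))_x,\ (\mathrm{pred}(x))_x\big)\le\frac1{2B}. \tag{9}$$

**Step 4: the memory looks uniform to this block.** Run all $B$ trees. Any possible transcript $\sigma$ has at most $tB$ cells, all outside $\rho$. Under a uniform memory $M$, its probability is $2^{-w|\sigma|}$. By (8), its probability under $M_h$ is at most $2^{\delta tB}=2^{1/(2B)}$ times that.

If two distributions satisfy $P\le cQ$ pointwise, then $\sum\min(P,Q)\ge1/c$, so $\mathrm{TV}(P,Q)\le1-1/c$. The transcript determines the outputs, so
$$\mathrm{TV}\big((g_x(M))_x,\ (g_x(M_h))_x\big)\le1-2^{-1/(2B)}\le\frac1{2B}. \tag{10}$$
Together, (9) and (10) contradict Proposition 5. ∎

*Proof of Corollary 2.* We may assume that $n$ is large, so that $w\ge2$ and $t\ge1$. If $t\ge\log n$, then $r\ge1\ge n/w^t$. Otherwise $t=O(w)$, and we apply Theorem 1 with $R=r$. Its left side is $O(rw)$ and its right side is $n/w^{O(t)}$. ∎
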